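\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{question}[proposition]{Question}
\newtheorem{project}[proposition]{Project}

\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{convention}[proposition]{Convention}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{observation}[proposition]{Observation}

\def\e{\varepsilon}
\def\ot{\otimes}
\def\La{\Lambda}
\def\Hb{\overline{H}}
\def\fr{\mathfrak{r}}
\def\fm{\mathfrak{m}}
\def\fp{\mathfrak{p}}
\def\fb{\mathfrak{b}}
\def\ft{\mathfrak{t}}
\def\cD{\mathcal{D}}
\def\cK{\mathcal{K}}
\def\op{\mathrm{op}}
\def\id{\mathrm{id}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}
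\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}


\begin{document}
\title[Reflections for non-semisimple Hopf actions]
{A Shephard-Todd-Chevalley theorem for\\
non-semisimple Hopf algebra actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We define reflections for the action of an arbitrary finite dimensional
Hopf algebra $H$ on a noetherian Artin-Schelter regular domain $T$, in any
characteristic. If the fixed ring is regular, then $H$ is generated by
reflections. For Koszul $T$ of global dimension two we prove the converse,
and we show that every fixed ring is also the fixed ring of a semisimple
Hopf algebra acting without reflections on a regular algebra. The converse
fails in dimension three, and we determine what must be added to it in
every dimension.
\end{abstract}
\maketitle

\setcounter{section}{-1}
\section{Introduction}
\label{sec0}

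A finite linear group in characteristic zero has a polynomial ring of
invariants exactly when it is generated by reflections \cite{ST,Ch}.
Serre showed that the condition remains necessary in all characteristics
\cite{Se}. Kirkman, Kuzmanovich and Zhang carried the problem to
Artin-Schelter (AS) regular algebras \cite{AS} in \cite{KKZ1,KKZ2}. They
expected a version for Hopf actions, but had no conjectural statement.
Hopf algebras with regular fixed rings have since been studied in
\cite{BR,Cr,FKMW,KZ}, among other places. Those papers concern semisimple
Hopf algebras, as do the McKay correspondence of \cite{CKWZ2} and the recent
work on Auslander's theorem for Hopf actions \cite{LZ,P1}.

Without semisimplicity, the structure of fixed rings is known mainly from
examples and classifications \cite{CKWZ1,CWZ,CGW}. Chen, Wang and Zhang
\cite{CWZ} considered the restricted enveloping algebra
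$$U=\Bbbk\langle u,w\rangle/(u^p,\ w^p-w,\ wu-uw-u)$$
in characteristic $p$, with $u$ and $w$ primitive. They found that its
inner-faithful actions in dimension two all have regular fixed rings, even
when the homological determinant is trivial. Since $1$ is the only grouplike
element of $U$, no element of $U$ is a reflection in the usual sense. They
asked whether there is nevertheless a Shephard-Todd-Chevalley theorem for
non-semisimple Hopf actions \cite[Observation 4.1(4)]{CWZ}. Theorems
\ref{thm0.3} and \ref{thm0.6} answer this question, and Proposition
\ref{pro0.8} shows where the classical form of the theorem stops.

\begin{convention}
\label{con0.1}
The field $\Bbbk$ is algebraically closed, of any characteristic.
\emph{Regular} means noetherian, connected graded and AS regular. We fix a
regular domain $T$ of global dimension $d\geq1$ and a finite dimensional
Hopf algebra $H$ acting homogeneously on $T$. Put
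$$R=T^H,\qquad \La=\End(T_R),\qquad H^+=\ker\e .$$
The natural map $T\#H\to\La$ is called the \emph{Auslander map}. The action
extends uniquely to the quotient division ring $Q$ of $T$
\cite[Theorem 2.2]{SV}, so $Q$ is a left $Q\#H$-module.
\end{convention}

If $s$ is a classical reflection with hyperplane $\ell=0$, then the operator
$\ell^{-1}(1-s)$ preserves polynomials although its coefficients have a pole.
We take this property as the definition.

\begin{definition}
\label{def0.2}
Let $\cD=\{\psi\in Q\#H\mid \psi(T)\subseteq T\}$. The \emph{reflection ideal}
of the action is the smallest subspace $\fr\subseteq H$ such that
$$\cD\subseteq T\ot H+Q\ot\fr .$$
We say that $H$ is \emph{generated by reflections} if $\fr=H^+$, and that $H$
acts \emph{without reflections} if $\fr=0$. Put
$$\Hb=H/\fr,\qquad A=\{a\in T\mid \fr\cdot a=0\}.$$
\end{definition}

The subspace $\fr$ is always a Hopf ideal [Proposition \ref{pro2.1}]. Hence
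$A$ is a graded subalgebra, the Hopf algebra $\Hb$ acts on it, and
$A^{\Hb}=R$. If a finite group $G$ acts on a polynomial ring and $W$ is the
subgroup generated by its reflections, then $\Hb=\Bbbk[G/W]$ and $A=T^W$
[Proposition \ref{pro2.4}]. Our main result places no condition on $H$.

\begin{theorem}
\label{thm0.3}
Suppose that $T$ is Koszul of global dimension two.
\begin{enumerate}
\item
$T^H$ is regular if and only if $H$ is generated by reflections.
\item
The Hopf algebra $\Hb$ is semisimple, the algebra $A$ is regular of global
dimension two, and $T$ is a finitely generated free $A$-module on both sides.
\item
$\Hb$ acts on $A$ without reflections, and the Auslander map
$A\#\Hb\to\End(A_R)$ is an isomorphism.
\end{enumerate}
\end{theorem}

Thus in dimension two every fixed ring is the fixed ring of a canonical
semisimple action, on an algebra whose generators may have higher degrees.
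This restores much of the semisimple theory.

\begin{corollary}
\label{cor0.4}
Suppose that $T$ is Koszul of global dimension two.
\begin{enumerate}
\item
$R$ is noetherian. On either side, $T$ is a finitely generated $R$-module
having $R$ as a direct summand.
\item
If $\Bbbk$ is the only semisimple Hopf quotient of $H$, then $R$ is regular.
This applies to every local Hopf algebra.
\item
$\La$ has global dimension two. Up to isomorphism and shift, the
indecomposable finitely generated graded reflexive right $R$-modules are
summands of $T$, and the indecomposable summands of $T$ are in bijection
with the simple $\Hb$-modules.
\item
The rank of $T$ over $R$ is $d_1d_2\dim\Hb$, where $d_1,d_2$ are the degrees
of the two generators of $A$.
\item
Every finite subgroup scheme $G$ of $GL_2$ has a normal subgroup scheme $W$
such that $\Bbbk[x_1,x_2]^W$ is a polynomial ring and $G/W$ is linearly
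reductive.
\end{enumerate}
\end{corollary}

We turn to arbitrary dimension, where $T$ need not be generated in degree one.

\begin{definition}
\label{def0.5}
The action is \emph{split} if $R$ is a direct summand of the right
$R$-module $T$. It is \emph{tame} if it is split and $\La$ is a free left
$T$-module. (The word does not refer to the representation type of $H$.)
\end{definition}

\begin{theorem}
\label{thm0.6}
Let $T$ and $H$ be as in Convention {\rm\ref{con0.1}}.
\begin{enumerate}
\item
If $T^H$ is regular, then $H$ is generated by reflections.
\item
If the action is split, then $\Hb$ is semisimple and
$A\#\Hb\to\End(A_R)$ is an isomorphism.
\item
The action is tame if and only if $\Hb$ is semisimple and $A$ is regular.
In that case $A$ has global dimension $d$, and $T$ is a finitely generated
free $A$-module on both sides.
\item
$T^H$ is regular if and only if the action is tame and $H$ is generated by
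reflections.
\end{enumerate}
\end{theorem}

We obtain Theorem \ref{thm0.3} by proving that all actions in dimension two
are tame. Gurjar's conjecture on finite smooth covers, recently proved in
\cite{P2,P3}, supplies a second class of tame actions.

\begin{corollary}
\label{cor0.7}
Let $T=\mathbb{C}[x_1,\dots,x_d]$. Every homogeneous action of a finite
dimensional Hopf algebra $H$ on $T$ is tame. So $T^H$ is a polynomial ring if
and only if $H$ is generated by reflections.
\end{corollary}

Tameness cannot be omitted from Theorem \ref{thm0.6}(4), nor weakened to
splitting. One of the actions in \cite[Theorem 0.5(1)]{CWZ} shows this.

\begin{proposition}
\label{pro0.8}
Let ${\rm char}\,\Bbbk=p\geq3$. There is a split inner-faithful action of $U$
on $\Bbbk[x_1,x_2,x_3]$ for which $U$ is generated by reflections and the
fixed ring is not regular.
\end{proposition}

\begin{remark}
\label{rem0.9}
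The closest earlier results are the following.
\begin{enumerate}
\item
In characteristic zero and for trivial homological determinant, the actions
in Theorem \ref{thm0.3} were classified in \cite{CKWZ1}, where the
non-semisimple fixed rings are treated case by case. We use no classification
of actions and neither of those two hypotheses.
\item
For groups acting on polynomial rings, Theorem \ref{thm0.6}(1) is Serre's
theorem. For the converse in the modular case see \cite{KM}. Satriano
\cite{Sa} proved the Shephard-Todd-Chevalley theorem for linearly reductive
group schemes.
\item
Splitting is Broer's direct summand property \cite{Br}. Commutative
forerunners of Theorem \ref{thm0.6}(2) are in \cite{Br} and
\cite[Theorem 2.4]{LY}. Broer conjectured that a reflection group with this
property has polynomial invariants. By Proposition \ref{pro0.8}, the analogous
statement for group schemes, with reflections as defined here, is false.
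\item
Definition \ref{def0.2} is modeled on the divided differences of Chevalley
and Demazure \cite{Ch,De}, and on the nil Hecke ring of Kostant and Kumar
\cite{KK}.
\item
We do not decide whether all semisimple actions in dimension $d\geq3$ are
tame; see Question \ref{que6.1}.
\end{enumerate}
\end{remark}

Section \ref{sec1} establishes the finiteness properties that hold for every
action. Section \ref{sec2} studies $\fr$, and Section \ref{sec3} proves
Theorem \ref{thm0.6}. Theorem \ref{thm0.3} and Corollary \ref{cor0.4} are
proved in Section \ref{sec4}. Section \ref{sec5} deals with polynomial rings,
and Section \ref{sec6} lists some remaining problems.

\section{Preliminaries and the endomorphism ring}
\label{sec1}

We follow \cite{Mo} for Hopf algebras. The antipode $S$ of $H$ is bijective,
and $T^{\op}$ is a module algebra over $H^{\rm cop}$ with fixed ring
$R^{\op}$. The words ``by symmetry'' refer to this action. We write $h_M(t)$
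for the Hilbert series of $M$, and $M(n)_i=M_{n+i}$. For a right module $M$
over a regular algebra $B$ of global dimension $n$, the AS condition gives,
up to a shift,
\begin{equation}
\label{E1.0.1}\tag{E1.0.1}
\Ext^i_{B^{\op}}(\Bbbk,M)\cong\Tor^B_{n-i}(M,\Bbbk).
\end{equation}
The same holds for bounded complexes and for left modules.

We never assume in advance that $R$ is noetherian or that $T$ is finitely
generated over $R$. The next lemma takes the place of these assumptions. Its
first part is due to Bergen, Cohen and Fischman \cite{BCF}.

\begin{lemma}
\label{lem1.1}
Let $r$ be the dimension of $Q$ as a right vector space over $Q^H$.
\begin{enumerate}
\item
$r\leq\dim H$, and $Q\#H\to\End(Q_{Q^H})$ is surjective.
\item
$Q^H$ is the quotient division ring of $R$, and $Q=T\ot_RQ^H$.
\item
On either side, $T$ embeds in a finitely generated free $R$-module.
\item
$\La$ is the image of $\cD$. It is a graded ring, and a finitely generated
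torsionfree left $T$-module of rank $r$. Its quotient by the image of $T\#H$
is a torsion module.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The ring $Q\#H$ is left artinian. Its module $Q$ is simple, and the
endomorphisms are the right multiplications by $Q^H$. So $r$ is finite and
the map is onto. The target has dimension $r$ as a left $Q$-space, whence
$r\leq\dim H$.

(2) Let $J\neq0$ be a left ideal of $T$. Nonzero elements of $T$ act
injectively, hence bijectively, on the finite dimensional right $Q^H$-space
$JQ^H$. Therefore $JQ^H=Q$.

Let $\lambda_1,\dots,\lambda_r:Q\to Q^H$ be coordinate functions. By (1),
each is given by an element of $Q\#H=HQ$. Clearing denominators on the right,
we find $0\neq c\in T$ such that every map $a\mapsto\lambda_i(ca)$ is given
by an element of $HT$. If $J$ is $H$-stable, these maps send $J$ into
$J\cap R$, and they do not all vanish on $J$. So every nonzero $H$-stable
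left ideal contains a nonzero invariant. By symmetry the same holds for right
ideals.

Given $q_1,\dots,q_n\in Q^H$, the set of $a\in T$ with all $q_ia\in T$ is a
nonzero $H$-stable right ideal. It contains some $0\neq b\in R$, and then
$q_ib\in R$. With the symmetric statement and the equality $TQ^H=Q$, this
proves (2).

(3) The map $a\mapsto(\lambda_i(ca))_i$ embeds $T_R$ in $R^r$. Use symmetry
for the other side.

(4) By (2), $\La$ consists of the elements of $\End(Q_{Q^H})$ that preserve
$T$. So it is the image of $\cD$ by (1). Choose a basis $c_1,\dots,c_r$ of
$Q_{Q^H}$ consisting of homogeneous elements of $T$. Then
\begin{equation}
\label{E1.1.1}\tag{E1.1.1}
\La\longrightarrow T^r,\qquad \psi\longmapsto(\psi(c_i))_i
\end{equation}
is injective and left $T$-linear. The homogeneous components of any
$\psi\in\La$ are $R$-linear, and almost all of them kill every $c_i$. Thus
$\La$ is graded. The remaining assertions follow by clearing denominators on
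the left in $Q\#H$.
\end{proof}

The following lemma is close to \cite[Lemma 1.10]{KKZ1}. We include a proof
because no Reynolds operator is available to us.

\begin{lemma}
\label{lem1.2}
Let $B$ be a graded subalgebra with $R\subseteq B\subseteq T$.
\begin{enumerate}
\item
If the action is split and $T_B$ is free, then $B$ is regular of global
dimension $d$, and $T$ is a finitely generated free $B$-module on both sides.
\item
If $R$ is noetherian and $B$ is regular, then $T_B$ is finitely generated
and free.
\end{enumerate}
\end{lemma}

\begin{proof}
If $e:T\to R$ is a right $R$-linear retraction, then $e(TJ)=J$ for every left
ideal $J$ of $R$. So $R$ is left noetherian in both parts. By Lemma
\ref{lem1.1}(3), $B$ is left noetherian and ${}_BT$ is finitely generated.
Hence each $\Tor_j^B(\Bbbk,T)$ is finite dimensional. Since $T$ is regular,
the change of rings spectral sequence
$$\Ext^i_{T^{\op}}(\Tor^B_j(\Bbbk,T),T)\Longrightarrow
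\Ext^{i+j}_{B^{\op}}(\Bbbk,T)$$
is concentrated in $i=d$, and
\begin{equation}
\label{E1.2.1}\tag{E1.2.1}
\dim\Ext^i_{B^{\op}}(\Bbbk,T)=\dim\Tor^B_{i-d}(\Bbbk,T).
\end{equation}

(1) The rank $m$ of $T_B$ is at most $r$, by Lemma \ref{lem1.1}(2). The
minimal resolution of $\Bbbk_T$ is thus a resolution of $\Bbbk_B$ of length
$d$ by finitely generated free modules. So $B$ has global dimension at most
$d$, and
$$\Ext^i_{B^{\op}}(\Bbbk,T)\cong T\ot_B\Ext^i_{B^{\op}}(\Bbbk,B).$$
Taking $i=d+1$ in \eqref{E1.2.1} shows that ${}_BT$ is free. Its rank is $m$
by comparison of Hilbert series, and $B$ is right noetherian by faithful
flatness. Now \eqref{E1.2.1} reads
$m\dim\Ext^i_{B^{\op}}(\Bbbk,B)=m\delta_{id}$. The same calculation applies on
the other side. Finally $B\subseteq T$ has finite Gelfand-Kirillov dimension.

(2) By Lemma \ref{lem1.1}(3), $T_B$ is finitely generated. Let $n$ be the
global dimension of $B$, and let $Y=\RHom_{B^{\op}}(T,B)$. This is a bounded
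complex of graded right $T$-modules, whose cohomology is bounded below in
internal degree. The complex
$\RHom_{T^{\op}}(\Bbbk,Y)=\RHom_{B^{\op}}(\Bbbk,B)$ has one dimensional
cohomology, in degree $n$. By \eqref{E1.0.1}, the minimal free resolution of
$Y$ has a single term, in cohomological degree $n-d$. But $H^0(Y)\neq0$,
because $T_B$ is finitely generated and torsionfree over a noetherian domain.
Hence $n=d$. By \eqref{E1.0.1} and \eqref{E1.2.1},
$\Tor_1^B(T,\Bbbk)\cong\Ext^{d-1}_{B^{\op}}(\Bbbk,T)=0$.
\end{proof}

\section{The reflection ideal}
\label{sec2}

The subspace $\fr$ is the smallest one for which $(Q/T)\ot\fr$ contains the
image of $\cD$ in $(Q/T)\ot H$. So it exists, and for every linear map
$f:H\to V$,
\begin{equation}
\label{E2.0.1}\tag{E2.0.1}
f(\fr)=0\quad\Longleftrightarrow\quad(\id\ot f)(\cD)\subseteq T\ot V.
\end{equation}
Define $\pi:Q\#H\to Q\ot\Hb$ and $\gamma:Q\#H\to(Q\#H)\ot\Hb$ by
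$$\pi(q\#h)=q\ot\overline h,\qquad
\gamma(q\#h)=\sum(q\#h_{(1)})\ot\overline{h_{(2)}}.$$
Then $\pi(\cD)=T\ot\Hb$. If the first tensor factor of $\gamma(\psi)$ is
applied to $a\in T$, the result is $\pi(\psi a)$, where $\psi a$ is the
product in $Q\#H$. As $\cD$ is a ring containing $T\#H$, we obtain
\begin{equation}
\label{E2.0.2}\tag{E2.0.2}
\gamma(\cD)\subseteq\cD\ot\Hb.
\end{equation}
Let $\cK$ be the kernel of $\cD\to\La$. It is the annihilator of $Q$ in
$Q\#H$. So $\pi(\cK)$ is a left $Q$-subspace contained in $T\ot\Hb$, and it
must vanish. The preceding argument then gives
\begin{equation}
\label{E2.0.3}\tag{E2.0.3}
\pi(\cK)=0,\qquad\gamma(\cK)\subseteq\cK\ot\Hb.
\end{equation}

\begin{proposition}
\label{pro2.1}
The subspace $\fr$ is a Hopf ideal of $H$, and $\gamma$ makes $\La$ a right
$\Hb$-comodule algebra.
\end{proposition}

\begin{proof}
We apply \eqref{E2.0.1} four times. Let $\psi=\sum q_i\#h_i\in\cD$ and
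$h\in H$.

Since $\sum q_i\e(h_i)=\psi(1)\in T$, we have $\e(\fr)=0$. By \eqref{E2.0.2},
$(\pi\ot\id)\gamma(\psi)$ lies in $T\ot\Hb\ot\Hb$. So $\fr$ is killed by
$H\xrightarrow{\Delta}H\ot H\to\Hb\ot\Hb$, and it is a coideal.

Since $\psi h\in\cD$, we have $\sum q_i\ot\overline{h_ih}\in T\ot\Hb$. Thus
$\fr$ is a right ideal. Letting $H$ act on the first tensor factor, we also
have
$$\sum q_i\ot\overline{hh_i}
=\sum(S(h_{(1)})\ot\id)\,\pi(h_{(2)}\psi)\in T\ot\Hb .$$
Thus $\fr$ is a left ideal. A biideal of a finite dimensional Hopf algebra is
a Hopf ideal. It follows that $\gamma$ is a comodule algebra structure on
$Q\#H$. It passes to $\La=\cD/\cK$ by \eqref{E2.0.2} and \eqref{E2.0.3}.
\end{proof}

By \eqref{E2.0.3}, $\pi$ induces a surjection of left $T$-modules
$\La\to T\ot\Hb$, again called $\pi$. The next lemma recovers $\Hb$ from the
grading of $\La$.

\begin{lemma}
\label{lem2.2}
The map $\pi:\La\to T\ot\Hb$ preserves degrees.
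\begin{enumerate}
\item
There is no nonzero left $T$-linear map $\La\to T$ of negative degree.
\item
The assignment $f\mapsto(\id\ot f)\pi$ is a bijection from $\Hb^{\,*}$ onto
the space of left $T$-linear maps $\La\to T$ of degree zero.
\item
If $\La$ is a free left $T$-module, then a homogeneous basis lies in degrees
$\leq0$ and has exactly $\dim\Hb$ elements of degree zero. In this case
$\ker\pi=T\La_{<0}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{lem1.1}(4), a left $T$-linear map from $\La$ to a torsionfree
module is determined by its values on the image of $H$, which lies in
$\La_0$. This proves (1). It also shows that the components of $\pi$ of
nonzero degree vanish.

Let $\theta:\La\to T$ have degree zero. It induces a linear map
$f:H\to T_0=\Bbbk$. Clearing denominators gives
$\theta(\psi)=(\id\ot f)(\psi)$ for $\psi\in\cD$. So $f(\fr)=0$ by
\eqref{E2.0.1}, and (2) follows.

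The first two assertions in (3) follow from (1) and (2), using the dual basis.
The surjection $\pi$ kills $\La_{<0}$. It therefore maps the free module
spanned by the basis elements of degree zero onto $T\ot\Hb$. These two modules
have the same Hilbert series, so this map is bijective.
\end{proof}

\begin{corollary}
\label{cor2.3}
The Auslander map $T\#H\to\La$ is bijective if and only if $\fr=0$.
\end{corollary}

\begin{proof}
If $\fr=0$, then $\cD=T\#H$, and $\cK=0$ by \eqref{E2.0.3}. If the map is
bijective, then $\dim\Hb=\dim H$ by Lemma \ref{lem2.2}(3).
\end{proof}

We check that Definition \ref{def0.2} extends the classical notion. Here a
reflection is a linear automorphism $s$ for which $s-1$ has rank one, so
transvections are included.

\begin{proposition}
\label{pro2.4}
Let $T=\Bbbk[x_1,\dots,x_d]$ with its standard grading, and let $H=\Bbbk G$
for a finite group $G\subset GL(T_1)$. Let $W$ be the subgroup generated by the
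reflections in $G$. Then $\fr$ is the kernel of $\Bbbk G\to\Bbbk[G/W]$.
\end{proposition}

\begin{proof}
If $(1-s)T_1=\Bbbk\ell\neq0$, then $\ell^{-1}\#(1-s)\in\cD$, so $1-s\in\fr$.
Thus the ideal $\fr$ contains the kernel.

Conversely, let $\psi=\sum q_g\#g\in\cD$ and let $\Omega$ be a coset of $W$.
By \eqref{E2.0.1} it is enough to show that $\sum_{g\in\Omega}q_g\in T_\fp$
for every height one prime $\fp$ of $T$. If $g\in\Omega$ and $g'\notin\Omega$,
then $(g-g')T_1$ has dimension at least two, so it is not contained in $\fp$.
Hence the maps $T_\fp\ot T\to T_\fp$ sending $a\ot b$ to $ag(b)$ and to
$ag'(b)$ have comaximal kernels. The Chinese remainder theorem gives
$\sum a_j\ot b_j$ such that $\sum a_jg(b_j)$ is $1$ for $g\in\Omega$ and $0$
for $g\notin\Omega$. Then
$\sum_{g\in\Omega}q_g=\sum a_j\psi(b_j)\in T_\fp$.
\end{proof}

\section{Split actions and tame actions}
\label{sec3}

\begin{lemma}
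\label{lem3.1}
Suppose that the action is split.
\begin{enumerate}
\item
$\Hb$ is semisimple.
\item
$\ker\pi=\La(1-f)$ for an idempotent $f\in\La_0$, and $fT=A$.
\item
The natural maps $T\ot\Hb\to\Hom(A_R,T_R)$ and $A\#\Hb\to\End(A_R)$ are
bijective.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $e\in\La$ be a projection onto $R$. Evaluation at $1$ identifies $\La e$
with $T$, so $T$ is a projective left $\La$-module.

Let $V$ be a finite dimensional $\Hb$-module. By Proposition \ref{pro2.1},
$M\ot V$ is a $\La$-module for every $\La$-module $M$. The functor $-\ot V$
has the exact right adjoint $\Hom_\Bbbk(V,-)$, on which $\La$ acts by
$$(\psi g)(v)=\sum\psi_{(0)}\,g(S(\psi_{(1)})v),\qquad
\text{where }\gamma(\psi)=\sum\psi_{(0)}\ot\psi_{(1)}.$$
Therefore $-\ot V$ preserves projectives, and $P=T\ot\Hb$ is projective. We
have $\pi(\psi)=\psi\cdot(1\ot1)$, so $\pi:\La\to P$ is a surjection of graded
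$\La$-modules.

(1) The surjection $\id\ot\e:P\to T$ has a $\La$-linear section of degree
zero. It sends $1$ to some $1\ot t$. Then $t$ is a left integral of $\Hb$ with
$\e(t)=1$, and Maschke's theorem applies.

(2) The idempotent $f$ exists because $\pi$ splits in degree zero. For any
$\La$-module $M$, the subspace $fM$ consists of the elements killed by
$\ker\pi$. Now $\ker\pi$ contains the image of $\fr$, and each element of
$\ker\pi$ is carried into the image of $T\ot\fr$ by left multiplication by a
suitable nonzero element of $T$. Consequently
\begin{equation}
\label{E3.1.1}\tag{E3.1.1}
fM=\{m\in M\mid\fr\cdot m=0\}\quad\text{if $M$ is torsionfree over $T$.}
\end{equation}
In particular $fT=A$.

(3) We first show that $fP=A\ot\Hb$. The inclusion $\supseteq$ follows from
\eqref{E3.1.1}, since $\fr$ is a coideal. For $m=\sum a_i\ot v_i\in P$ and
$h\in H$ we have
$$\sum(h\cdot a_i)\ot v_i=\sum(\id\ot S^{-1}(h_{(2)}))(h_{(1)}\cdot m).$$
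If $m\in fP$ and $h\in\fr$, the right side vanishes because $\fr$ is a Hopf
ideal. This gives the other inclusion.

So $\pi$ restricts to bijections $\La f\to T\ot\Hb$ and $f\La f\to A\ot\Hb$.
Since $f$ is a projection onto $A$, restriction to $A$ identifies $\La f$ with
$\Hom(A_R,T_R)$ and $f\La f$ with $\End(A_R)$. Finally, $\psi$ and $\pi(\psi)$
define the same operator on $A$. This proves (3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm0.6}]
(1) By Lemma \ref{lem1.2}(2), $T_R$ has a finite homogeneous basis. Exactly
one of its elements has degree zero. The coordinate functions $T\to R$ form a
basis of the left $T$-module $\La$, again with exactly one element of degree
zero. By Lemma \ref{lem2.2}(3), $\dim\Hb=1$.

(2) This is contained in Lemma \ref{lem3.1}.

(3) Suppose that the action is tame, and take $f$ from Lemma \ref{lem3.1}. By
Lemma \ref{lem2.2}(3), $1-f\in T\La_{<0}$. So $f$ acts as the identity on the
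lowest nonzero component of any graded $\La$-module that is bounded below.
Since $f$ kills $\La/\La f\La$, this module is zero. By Morita theory, $\La f$
is a projective right module over $\Gamma=f\La f$.

Lemma \ref{lem3.1}(3) identifies $\Gamma$ with $A\#\Hb$, and $\La f$ with
$T\ot_A\Gamma$. The ring $\Gamma$ is a free left $A$-module, and the trivial
$A$-module $\Bbbk$ is a $\Gamma$-module. Hence
$$\Tor_1^A(T,\Bbbk)\cong\Tor_1^\Gamma(T\ot_A\Gamma,\Bbbk)=0.$$
Thus $T_A$ is free, and Lemma \ref{lem1.2}(1) gives all the assertions
about $A$.

Conversely, let $\Hb$ be semisimple and let $A$ be regular. The normalized
integral of $\Hb$ is an $R$-bimodule retraction $A\to R$, so $R$ is
noetherian. By Lemma \ref{lem1.2}(2), $T_A$ is free of some finite rank $m$,
with $1$ in a basis. So the action is split. By Lemma \ref{lem3.1}(3),
$$\La\cong\Hom(A_R,T_R)^m\cong(T\ot\Hb)^m$$
as left $T$-modules, and the action is tame.

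(4) If $H$ is generated by reflections, then $\Hb=\Bbbk$ and $A=R$. Now
combine (1) and (3).
\end{proof}

\section{Actions in global dimension two}
\label{sec4}

In this section $T$ is Koszul of global dimension two. Thus it is generated by
$x_1,x_2$ in degree one, with one relation, which is
$$x_2x_1-qx_1x_2\quad(q\in\Bbbk^\times)\qquad\text{or}\qquad
x_2x_1-x_1x_2-x_1^2 .$$
The second algebra is the Jordan plane. We shall prove that the action is
tame. Freeness is the easier half.

\begin{lemma}
\label{lem4.1}
$\La$ is a free left $T$-module.
\end{lemma}

\begin{proof}
Let $X$ be the cokernel of \eqref{E1.1.1}. Regard an element of $T^r$ as a
$Q^H$-linear endomorphism of $Q$. Its values on $T$ give an embedding of $X$
in a product of copies of $Q/T$. Since $\Ext^1_T(\Bbbk,T)=0$, we have
$\Hom_T(\Bbbk,Q/T)=0$. Hence \eqref{E1.0.1} gives
$\Tor_1^T(\Bbbk,\La)\cong\Tor^T_2(\Bbbk,X)\cong\Hom_T(\Bbbk,X)=0$.
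\end{proof}

Let $\rho:Q\to Q\ot H^*$ be the coaction corresponding to the action. The
next argument is due to Chan, Walton and Zhang
\cite[Theorems 0.1 and 5.10]{CWaZ}. We repeat it to cover all characteristics.

\begin{lemma}
\label{lem4.2}
The action is split if $q$ is not a root of unity, or if $T$ is the Jordan
plane and ${\rm char}\,\Bbbk=0$.
\end{lemma}

\begin{proof}
Write the relation as $\sum e_{ij}x_ix_j$ and let
$\rho(x_j)=\sum_ix_i\ot y_{ij}$. Put $E=(e_{ij})$ and $Y=(y_{ij})$. The
relation spans a subcomodule of $T_1\ot T_1$, so $YEY^t=gE$ for a grouplike
element $g\in H^*$. Hence $S(Y)=EY^tE^{-1}g^{-1}$, and
$$g^{-1}S^2(Y)g=MYM^{-1},\qquad\text{where }M=E(E^t)^{-1}.$$
The automorphism $S^2$ has finite order \cite{Ra}. It commutes with
conjugation by $g$, which also has finite order. So $M^N$ commutes with $Y$
for some $N>0$. In the two cases,
$$M=\begin{pmatrix}-q&0\\0&-q^{-1}\end{pmatrix}\qquad\text{and}\qquad
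M=\begin{pmatrix}-1&2\\0&-1\end{pmatrix}.$$
In the first case $Y$ is diagonal. In the second, $y_{21}=0$ and
$y_{11}=y_{22}$. Then $y_{12}y_{11}^{-1}$ is a primitive element of a finite
dimensional Hopf algebra in characteristic zero, so it vanishes. In both cases
$\rho$ is a grading of $T$ by grouplike elements, and $R$ is the identity
component.
\end{proof}

\begin{convention}
\label{con4.3}
Through Proposition \ref{pro4.6} we exclude the cases in Lemma \ref{lem4.2}.
Then $T$ is finitely generated and free over its center
$\Bbbk[x_1^n,x_2^n]$, where $n$ is the order of $q$, or the characteristic in
the Jordan case.

Etingof proved the following \cite[Theorem 3.1]{Et}. If a finite dimensional
Hopf algebra acts on a prime PI algebra whose center is a finitely generated
normal domain, then the center is integral over its subring of invariant
elements. By the Artin-Tate lemma and Noether normalization, we may therefore
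fix a graded polynomial ring
$$C=\Bbbk[z_1,z_2]\subseteq R$$
which is central in $T$ and over which $T$ is finitely generated. The action of
$H$ is $C$-linear. Let $\fm=(z_1,z_2)$.
\end{convention}

We shall use three elementary facts.
\begin{enumerate}
\item[(a)]
$T$ is free over $C$. By its Hilbert series, its generators have degrees at
most $\deg z_1+\deg z_2-2$. So $H^i_\fm(T)=0$ for $i\neq2$, and $H^2_\fm(T)$
lies in degrees $\leq-2$.
\item[(b)]
Finitely generated graded reflexive $C$-modules are free. This includes kernels
of maps between finitely generated graded free modules. In particular $R$ and
$T^*:=\Hom(T_R,R_R)$ are free over $C$.
\item[(c)]
A finitely generated graded $T$-module $M$ that is free over $C$ is free over
$T$. Indeed $z_1,z_2$ is a central regular sequence on $M$, so
$\Ext^i(\Bbbk,M)=0$ for $i<2$, and \eqref{E1.0.1} applies.
\end{enumerate}

\begin{lemma}
\label{lem4.4}
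$R$ is a maximal order. If $\fp$ is a height one prime of its center $Z$, then
$T_\fp=T\ot_ZZ_\fp$ is a free right $R_\fp$-module of rank $r$.
\end{lemma}

\begin{proof}
Let $\fb\neq0$ be a graded ideal of $R$. Let $J\subseteq T$ be the reflexive
hull of $\fb T$ over $C$, that is, the intersection of its localizations at the
height one primes of $C$. Every $C$-linear endomorphism of $Q$ that preserves
$\fb T$ preserves $J$. So $J$ is an $H$-stable graded right ideal. By (b) and
(c), $J=yT$ for a homogeneous element $y$. The line $\Bbbk y$ is the lowest
component of $J$, so $\rho(y)=y\ot g$ with $g$ grouplike.

Let $v\in Q^H$ satisfy $v\fb\subseteq\fb$. Then $vJ\subseteq J$, so
$y^{-1}vy\in T$. This element is invariant, since
$\rho(y^{-1}vy)=y^{-1}vy\ot g^{-1}g$. Hence
$$R\subseteq\{v\in Q^H\mid v\fb\subseteq\fb\}\subseteq yRy^{-1}.$$
The resulting inclusion $Ry\subseteq yR$ is an equality, by Hilbert series. So
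the left order of $\fb$ is $R$. By symmetry, so is its right order. An
$\mathbb{N}$-graded noetherian domain is a maximal order as soon as this holds
for all nonzero graded ideals \cite[Lemma 9.1]{Ro}.

It follows that $Z$ is normal and that $R_\fp$ is a maximal order over the
discrete valuation ring $Z_\fp$ in the central division algebra $Q^H$. Every
one-sided ideal of such an order is principal \cite[(11.1), (18.10)]{Re}. So
its finitely generated torsionfree modules are free.
\end{proof}

By Lemmas \ref{lem4.1} and \ref{lem2.2}(3), the left $T$-module $\La$ has a
homogeneous basis
\begin{equation}
\label{E4.4.1}\tag{E4.4.1}
\psi_1,\dots,\psi_r,\qquad\deg\psi_i=-m_i\leq0 .
\end{equation}
Composition makes $T^*$ a right $\La$-module, and in particular a right
$T$-module. We transfer the inequality in \eqref{E4.4.1} to $T^*$ by comparing
Laurent coefficients, in the manner of the ramification formula of Benson and
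Crawley-Boevey \cite{BC}.

\begin{lemma}
\label{lem4.5}
$T^*\cong T(\delta)$ as graded right $T$-modules, where
$$\delta=\frac2r\sum_{i=1}^rm_i\geq0 .$$
\end{lemma}

\begin{proof}
The modules $T^*$ and $T$ have the same rank over $C$. By (b) and (c),
$T^*\cong T(\delta)$ for some integer $\delta$, which we now compute.

Let $F=\bigoplus c_iR\subseteq T$, with $c_i$ as in \eqref{E1.1.1}. Let
$X_1,X_2,X_3$ be the cokernels of the injections
$$F\to T,\qquad T^*\to\Hom(F_R,R_R),\qquad\La\to\Hom(F_R,T_R).$$
They are finitely generated graded torsion $Z$-modules. Let $\fp$ be a height
one prime of $Z$. By Lemma \ref{lem4.4}, the inclusion $F_\fp\to T_\fp$ is
given by a matrix $B\in M_r(R_\fp)$. Then $(X_1)_\fp$ is the cokernel of $B$ on
columns, and $(X_2)_\fp$ is its cokernel on rows. These have equal length over
$Z_\fp$, since the two $Z_\fp$-linear maps have the same determinant, a power
of the reduced norm of $B$. Also $(X_3)_\fp\cong(X_2)_\fp^{\,r}$, since
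$T_\fp\cong R_\fp^r$.

Put $s=1-t$, and write $\equiv$ for equality modulo rational functions with no
pole at $t=1$. The lengths at height one primes determine the pole of the
Hilbert series of a torsion module. So there is a number $\mu$ with
$h_{X_1}\equiv h_{X_2}\equiv\mu s^{-1}$ and $h_{X_3}\equiv r\mu s^{-1}$. With
$\beta(t)=\sum t^{\deg c_i}$, we obtain
\begin{align}
h_T&\equiv\beta(t)h_R+\mu s^{-1},\label{E4.5.1}\tag{E4.5.1}\\
h_{T^*}&\equiv\beta(t^{-1})h_R-\mu s^{-1},\label{E4.5.2}\tag{E4.5.2}\\
h_\La&\equiv\beta(t^{-1})h_T-r\mu s^{-1}.\label{E4.5.3}\tag{E4.5.3}
\end{align}
Here $h_T=s^{-2}$ and $h_{T^*}\equiv s^{-2}+\delta s^{-1}$. The series $h_R$
has a pole of order two, and $\beta(t^{\pm1})=r\mp bs+O(s^2)$ with
$b=\sum\deg c_i$. Adding \eqref{E4.5.1} and \eqref{E4.5.2} gives
$rh_R\equiv s^{-2}+\frac\delta2s^{-1}$. Adding $r$ times \eqref{E4.5.1} to
\eqref{E4.5.3} then gives
$$h_\La\equiv(r-bs)\Bigl(s^{-2}+\frac\delta2s^{-1}\Bigr)+(r+bs)s^{-2}-rs^{-2}
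\equiv rs^{-2}+\frac{r\delta}2s^{-1}.$$
On the other hand $h_\La\equiv rs^{-2}+(\sum m_i)s^{-1}$ by \eqref{E4.4.1}.
\end{proof}

We now show that the obstruction to splitting lies in negative degrees, and so
vanishes. For the related use of local cohomology in modular invariant theory,
see \cite{ES}.

\begin{proposition}
\label{pro4.6}
The action is split.
\end{proposition}

\begin{proof}
Let $\ft$ and $N$ be the image and the kernel of the map
$$T^*\longrightarrow R,\qquad\lambda\longmapsto\lambda(1).$$
We must prove that $\ft=R$.

Let $\La^+=\{\psi\in\La\mid\psi(1)=0\}$. Then $T=\La/\La^+$, so
$T^*\ot_\La T=T^*/T^*\La^+$. The evaluation map $T^*\ot_\La T\to R$ therefore
has kernel $N/T^*\La^+$ and cokernel $R/\ft$. It becomes bijective at every
height one prime $\fp$ of $Z$, because $T_\fp$ is a nonzero free
$R_\fp$-module with endomorphism ring $\La_\fp$. As $Z$ is a graded domain of
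dimension two, both $N/T^*\La^+$ and $R/\ft$ are finite dimensional.

The left $T$-module $\La^+$ is generated by the elements
$\psi_i'=\psi_i-\psi_i(1)\id$, which lie in degrees $-m_i$. So the $C$-linear
map of degree zero
$$\bigoplus_{i=1}^rT^*(m_i)\longrightarrow N,\qquad
(\lambda_i)_i\longmapsto\sum\lambda_i\psi_i'$$
has image $T^*\La^+$. Its cokernel is finite dimensional, and $H^2_\fm$ is
right exact. By Lemma \ref{lem4.5} we get a surjection
$$\bigoplus_{i=1}^rH^2_\fm(T)(\delta+m_i)\longrightarrow H^2_\fm(N).$$
Since $\delta+m_i\geq0$, fact (a) shows that $H^2_\fm(N)$ lies in degrees
$\leq-2$.

By (b), $H^0_\fm(R)=0$ and $H^1_\fm(T^*)=0$. The exact sequences
$0\to\ft\to R\to R/\ft\to0$ and $0\to N\to T^*\to\ft\to0$ thus give injections
of degree zero
$$R/\ft=H^0_\fm(R/\ft)\hookrightarrow H^1_\fm(\ft)
\hookrightarrow H^2_\fm(N).$$
But $R/\ft$ lies in nonnegative degrees. Hence it is zero.
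\end{proof}

\begin{proof}[Proof of Theorem \ref{thm0.3}]
By Lemmas \ref{lem4.1} and \ref{lem4.2} and Proposition \ref{pro4.6}, the
action is tame. Apply Theorem \ref{thm0.6}, and then apply Corollary
\ref{cor2.3} to the action of $\Hb$ on $A$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor0.4}]
(1) The action is split. As in the proof of Lemma \ref{lem1.2}, $R$ is left
noetherian and ${}_RT$ is finitely generated. The other half follows by
symmetry.

(2) The quotient $\Hb$ is semisimple, so $\Hb=\Bbbk$ and $R=A$.

(3) Let $\Gamma=A\#\Hb=\End(A_R)$, and let $m$ be the rank of $T_A$. Then
$\La\cong M_m(\Gamma)$ as rings. Since $\Hb$ is semisimple, $\Gamma$ has global
dimension at most two \cite{LL}. Equality holds because $\Gamma$ is free over
$A$ and the trivial module has projective dimension two over $A$.

The right $R$-module $T$ is a sum of shifts of $A$. The graded summands of $A$
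correspond to those of the right module $\Gamma$. As $\Gamma$ is
$\mathbb{N}$-graded with $\Gamma_0=\Hb$, the indecomposable ones correspond, up
to isomorphism and shift, to the simple $\Hb$-modules.

Let $M$ be a finitely generated graded reflexive right $R$-module. It is the
kernel of a map between finitely generated graded free modules. Since $R$ is a
summand of $A$, the $\Gamma$-module $\Hom(A_R,M_R)$ is the kernel of a map
between finitely generated projectives. So it is projective. If $t\in\Hb$ is
the normalized integral, then $M\cong\Hom(A_R,M_R)t$ is a summand of a sum of
shifts of $\Gamma t\cong A$. The Krull-Schmidt theorem finishes the proof. This
is the classical argument behind the McKay correspondence; compare
\cite{He,CKWZ2}.

(4) The minimal resolution of $\Bbbk$ over $A$ gives
$h_A=(1-t^{d_1})^{-1}(1-t^{d_2})^{-1}$, so $m=d_1d_2$. The rank $r$ of
$\La\cong(T\ot\Hb)^m$ is $m\dim\Hb$.

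(5) Let $H$ be the dual of the coordinate ring of $G$. Its Hopf quotient $\Hb$
corresponds to a quotient $G/W$, and $A=\Bbbk[x_1,x_2]^W$. The group scheme
$G/W$ is linearly reductive because $\Hb$ is semisimple. The commutative
regular algebra $A$ is a polynomial ring.
\end{proof}

\section{Actions on polynomial rings}
\label{sec5}

We begin with the examples that prompted the question in \cite{CWZ}. Write
$\partial_j=\partial/\partial x_j$.

\begin{observation}
\label{obs5.1}
By \cite[Proposition 3.2]{CWZ}, the inner-faithful actions of $U$ in dimension
two are on $\Bbbk[x_1,x_2]$, with
$$u=x_2\partial_1,\qquad w=ix_1\partial_1+(i+1)x_2\partial_2
\qquad(i\in\mathbb{Z}/p).$$
\begin{enumerate}
\item
The operators $x_2^{-1}u$ and $x_2^{-1}w-ix_1x_2^{-2}u$ equal $\partial_1$ and
$(i+1)\partial_2$. They preserve $T$. The first gives $u\in\fr$, and the second
then gives $w\in\fr$. So $U$ is generated by reflections for every $i$,
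including the value with trivial homological determinant. This accounts for the
regular fixed rings in \cite[Observation 4.1(1,4)]{CWZ}.
\item
The failure of Auslander's theorem in \cite[Observation 4.1(2)]{CWZ} is not
special to $U$. By Theorem \ref{thm0.3}(2) and Corollary \ref{cor2.3}, the
Auslander map of a non-semisimple Hopf algebra acting on a Koszul regular
algebra of dimension two is never bijective.
\end{enumerate}
\end{observation}

\begin{proof}[Proof of Proposition \ref{pro0.8}]
Let $T=\Bbbk[x_1,x_2,x_3]$, with $T_1=M(3,p-1)$ in the notation of \cite{CWZ}.
Explicitly,
$$u=x_2\partial_1+x_3\partial_2,\qquad w=x_3\partial_3-x_1\partial_1 .$$
Then
$$\frac{x_1}{x_3}\,u+\frac{x_2}{x_3}\,w=x_1\partial_2+x_2\partial_3 .$$
This operator preserves $T$, and its two coefficients are linearly independent
in $Q/T$. So $u,w\in\fr$, and $U$ is generated by reflections.

Put $X_j=x_j^p$ and $c=x_2^2-2x_1x_3$. These elements are invariant, and they
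generate the ring
$$R'\cong\Bbbk[X_1,X_2,X_3,c]/(X_2^2-2X_1X_3-c^p).$$
The origin is the only singular point of this hypersurface. So $R'$ is normal
and not regular. The field $Q$ is purely inseparable of degree $p^2$ over the
fraction field of $R'$. The derivations $u,w$ are linearly independent over
$Q$, so $[Q:Q^U]>p$. Hence $Q^U$ is that fraction field, and $R=R'$ by
normality. The action is inner-faithful by Lemma \ref{lem1.1}(1), since
$r=p^2=\dim U$.

It remains to split the inclusion. Let $C=\Bbbk[X_1,X_3,c]$. Then
$R=C\oplus CX_2$ with $X_2^2\in C$, and $T$ is free over $C$. The monomials
$x_1^ix_3^jx_2^k$ with $i,j<p$ and $k\leq1$ form a basis of $T/(X_1,X_3,c)$. In
this quotient
$$X_2=x_2(2x_1x_3)^{(p-1)/2}\neq0 .$$
So $1$ and $X_2$ belong to a $C$-basis of $T$. Choose a $C$-linear map
$\lambda:T\to C$ with $\lambda(1)=0$ and $\lambda(X_2)=1$. Then
$e(a)=\lambda(X_2a)+\lambda(a)X_2$ defines an $R$-linear map $T\to R$ with
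$e(1)=1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor0.7}]
By \cite[Theorem 3.1]{Et}, $T$ is finite over $R$. The ring $R=T\cap Q^H$ is
normal, by Lemma \ref{lem1.1}(2). So the normalized field trace splits
$R\subseteq T$.

We use the theorem of \cite{P2,P3}: a normal complex variety that admits a
finite surjection from a smooth variety has only quotient singularities.
Completing at the origin, we may write $\widehat R=B^G$, where $B$ is a power
series ring and $G$ is a finite linear group without reflections. The extension
$\widehat R\subseteq B$ is \'etale outside codimension two. So is its base
change to $\widehat T$. By purity of the branch locus, the normalization of that
base change is \'etale over $\widehat T$, hence a product of copies of
$\widehat T$. We obtain a finite embedding $B\to\widehat T$ over $\widehat R$.
Both rings are regular local, so $\widehat T$ is free over $B$, say of rank $m$.
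By Auslander's theorem \cite{Au},
$$\widehat\La\cong M_m(\End_{\widehat R}(B))\cong M_m(B\#\mathbb{C}G).$$
This is a maximal Cohen-Macaulay $\widehat R$-module. Hence $\La$ is a graded
maximal Cohen-Macaulay $T$-module, and so it is free. The last assertion is
Theorem \ref{thm0.6}(4).
\end{proof}

\section{Questions and a project}
\label{sec6}

Semisimple actions are split, so for them tameness means only that $\La$ is
free over $T$.

\begin{question}
\label{que6.1}
Is every action of a semisimple Hopf algebra on a regular domain tame?
\end{question}

By Theorem \ref{thm0.6}(4), a positive answer would extend Theorem
\ref{thm0.3}(1) to semisimple actions in all dimensions.

In Proposition \ref{pro0.8}, the element of $\Bbbk u\oplus\Bbbk w$ that
stabilizes a general point of the plane $x_3=0$ varies with the point. This
cannot happen for a finite group, and it may be the typical source of split
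actions that are not tame.

\begin{project}
\label{pro6.2}
Determine which of the actions in \cite[Theorem 0.5]{CWZ}, and which of the
Taft algebra actions in \cite{CGW}, are tame.
\end{project}

Finally, the product of the degrees of the generators of a regular fixed ring
can be smaller than $\dim H$ \cite[Observation 4.1(4)]{CWZ}. In dimension two,
Lemma \ref{lem1.1}(1) and Corollary \ref{cor0.4}(4) give
$d_1d_2\dim\Hb\leq\dim H$.

\begin{question}
\label{que6.3}
In the setting of Theorem {\rm\ref{thm0.3}}, does $d_1d_2\dim\Hb$ divide
$\dim H$?
\end{question}

\end{document}
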